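\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,enumerate}
\usepackage{a4}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\MW}{MW}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Triv}{Triv}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Enriques involutions and invariant sections}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the main results of Hulek and Sch\"utt on Enriques involutions of base change type.
These comprise a characterisation by split bisections, a parity condition for K3 surfaces with two fibres of type $II^*$, and the answer to Beauville's question on Brauer groups.
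The proof rests on a criterion for the absence of fixed points which only involves the Mordell-Weil group of the K3 surface.
The example over $\Q$ is verified by hand with the help of a Chebyshev polynomial.
\end{abstract}

\maketitle

\section{Introduction}

To give a complex Enriques surface is to give a K3 surface with a fixed point free involution.
Lattice theory decides whether such an involution exists, but it rarely tells us how to write one down.
Extending work of Kond\=o \cite{K-E}, Hulek and Sch\"utt found the following explicit recipe \cite{HS}.

Take a rational elliptic surface $S$ with section, and a double cover of the base line such that the fibres over the two branch points are reduced.
The pull-back of $S$ is an elliptic K3 surface $X$ with zero section $O$ and deck transformation $\imath$.
We call the two fibres preserved by $\imath$ the fixed fibres, and we write $\boxplus,\boxminus$ for the group law on sections.
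For a section $P$ with $\imath(P)=\boxminus P$, compose $\imath$ with translation by $P$:
\[
\tau_P=(\boxplus P)\circ\imath .
\]
If $\tau_P$ has no fixed points, it is called an \emph{Enriques involution of base change type}.
The central results of \cite{HS} are contained in \S\S3.2--3.5, Proposition~4.2 and \S5 of that paper.
We collect them in one statement.

\begin{Theorem}[Hulek--Sch\"utt]
\label{Thm}
\leavevmode
\begin{enumerate}[(i)]
\item
The map $\tau_P$ is an involution.
If the fixed fibres are smooth, it is fixed point free exactly when $P$ meets $O$ in neither of them.
An Enriques surface has the form $X/\tau_P$ if and only if it carries an elliptic fibration with a rational bisection whose preimage on the K3 cover consists of two sections.
\item
Let $X$ be a K3 surface with $\NS(X)=U+2E_8(-1)+\langle-2M\rangle$, $M\geq1$.
For odd $M$ there is no Enriques involution on $X$.
For even $M$ there is one of base change type.
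\item
Let $M\geq 1$, let $N>1$ be odd, and let $X$ be a K3 surface with
\[
\NS(X)=U+2E_8(-1)+\langle-4M\rangle+\langle-2N\rangle .
\]
Then $X$ has an Enriques involution $\tau_P$ of base change type such that the pull-back $\Br(X/\tau_P)\to\Br(X)$ is zero.
For $(M,N)=(1,3)$ there is an explicit model for which the elliptic fibration, $P$, $\tau_P$ and $X/\tau_P$ are defined over $\Q$.
\end{enumerate}
\end{Theorem}

The purpose of this paper is to give a simpler proof.
The main difficulty is to exclude fixed points when $P$ is known only through its class in $\NS(X)$.
In \cite{HS} this is done on an auxiliary K3 surface, the quadratic twist of $S$, by means of its discriminant group.
For (iii) the argument also needs Shioda-Inose structures, and it is deferred to \cite{HS2}.
Festi and Veniani \cite[\S2.2]{FV} treat even $M$ in (ii) by computing the invariant lattice and applying the Torelli theorem and Nikulin's classification of involutions.

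We argue with the quotient itself.
If $P\cdot O$ is even and $\tau_P$ has a fixed point, then $X/\tau_P$ contains a $(-1)$-curve, and this curve lifts to a section $Q$ invariant under $\tau_P$.
Thus $P=Q\boxminus\imath(Q)$.
On the surfaces in (ii) and (iii) this means that $P$ is divisible by two, so both cases are settled at once.

The other steps become shorter as well.
For odd $M$ in (ii), a dimension count in $\NS(X)/2\NS(X)$ replaces the embedding into a unimodular lattice of rank $28$ used in \cite{HS}.
Related parity arguments for the transcendental lattice, based on Keum's criterion \cite{Keum}, appear in \cite{Sert}, \cite{BSV}, \cite{SV}.
The example over $\Q$ was obtained in \cite{HS} from a list of CM points and a $p$-adic Newton iteration.
We keep their surface and verify it by two short polynomial identities.
For other examples over $\Q$, including one found independently by Garbagnati and van Geemen, see \cite{GS}.

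In (i) the gain is smaller.
The proof in \cite{HS} follows \cite[Lemma~(2.6)]{K-E} and invokes Nikulin's results on symplectic automorphisms.
For smooth bisections, Sch\"utt \cite{S-odd} and Martin \cite[\S2.2]{Martin} study the action on a fixed fibre instead; see also \cite[\S4.10]{CDL} for torsors and \cite{GSa} for general non-symplectic involutions.
We read off the whole statement from one scaling factor in the Weierstrass form, a computation which may well be familiar to experts.

Section \ref{s:prel} states the standard facts that we use.
Parts (i), (ii) and (iii) are proved in Sections \ref{s:ell}, \ref{s:fam} and \ref{s:Beau}.
As in \cite{HS}, the last of these relies on Beauville's criterion.
We do not revisit the applications in \cite{HS} to automorphisms and to moduli of special Enriques surfaces.

\section{Elliptic K3 surfaces and Enriques surfaces}
\label{s:prel}

We work over $\C$.
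The material of this section can be found in \cite{BHPV} and \cite{SSh}.
Sums of lattices are orthogonal, and $U$ is the hyperbolic plane.

\subsection{Enriques surfaces}
\label{ss:Enr}

Let $X$ be a K3 surface with holomorphic $2$-form $\omega\neq0$.
An Enriques involution is a fixed point free involution $\tau$ of $X$.
It satisfies $\tau^*\omega=-\omega$, and the classes pulled back from $X/\tau$ form a primitive sublattice
\[
U(2)+E_8(-2)\subset\NS(X).
\]
We also recall that birational maps between K3 surfaces are isomorphisms.

\subsection{Weierstrass forms}
\label{ss:WF}

A jacobian elliptic surface over $\PP^1$ has an equation
\begin{equation}
\label{eq:WF}
y^2=x^3+A(t)x+B(t),
\end{equation}
where $A,B$ are regarded as binary forms of degrees $4d,6d$.
The equation can be chosen minimal: there is no point of $\PP^1$ at which $A,B$ vanish to orders at least $4,6$.
It is then unique up to $(x,y)\mapsto(\lambda^2x,\lambda^3y)$ with $\lambda\in\C^*$.
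The surface is rational exactly if $d=1$, and K3 exactly if $d=2$.
In the latter case $\omega=dx\wedge dt/y$, and fibrewise translations preserve $\omega$.

A fibre is non-reduced if and only if $A,B$ vanish there to orders at least $2,3$.
It has type $II^*$ if and only if $A$ vanishes to order at least $4$ and $B$ to order exactly $5$.
It is reducible if and only if the Weierstrass model has a surface singularity on it.

\subsection{Mordell-Weil lattices}
\label{ss:MWL}

The trivial lattice $\Triv$ is spanned by $O$ and all fibre components.
By \cite{ShMW}, the group of sections is $\MW\cong\NS/\Triv$.
For a section $Q$ of an elliptic K3 surface $X$ with fibre class $F$, put
\begin{equation}
\label{eq:psi}
\psi(Q)=Q-O-(Q\cdot O+2)F,\qquad\text{so that}\qquad \psi(Q)^2=-4-2\,Q\cdot O .
\end{equation}
The map $\psi$ is a homomorphism on the subgroup of sections which meet every fibre in the same component as $O$.
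If all reducible fibres have type $II^*$, this subgroup is everything, and $\psi$ is an isomorphism from $\MW(X)$ onto $\Triv(X)^\perp\subset\NS(X)$.

Finally, if a K3 surface has $\NS(X)\cong U+K$, then it has a jacobian elliptic fibration with $\langle O,F\rangle^\perp\cong K$.
The fibre components disjoint from $O$ span the same sublattice as the $(-2)$-vectors of $K$.

\section{Enriques involutions of base change type}
\label{s:ell}

In this section we prove Theorem \ref{Thm} (i) and then derive our criterion for fixed points.

\subsection{Base change}
\label{ss:bc}

Let $S$ have the minimal equation $y^2=x^3+a(s)x+b(s)$, and normalise the double cover as $s=t^2$.
Then
\begin{equation}
\label{eq:X}
X:\quad y^2=x^3+a(t^2)x+b(t^2),\qquad \imath(x,y,t)=(x,y,-t).
\end{equation}
Vanishing orders double at $0$ and $\infty$.
Hence \eqref{eq:X} is minimal with $d=2$ if and only if the fibres of $S$ at these two points are reduced.
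Since the equation is even in $t$, a singular point of the cubic at $t=0$ is a singular point of the surface, and likewise at $\infty$.
So \emph{a fixed fibre is smooth as soon as it is irreducible}.

For any section $P$, the square of $(\boxplus P)\circ\imath$ is translation by $P\boxplus\imath(P)$.
Thus this map is an involution if and only if $\imath(P)=\boxminus P$.
Its fixed points lie on the fixed fibres.
On a smooth fixed fibre $\imath$ is the identity, so $\tau_P$ is a translation.
It fixes this fibre pointwise if $P$ meets $O$ there, and it acts freely on it otherwise.

\subsection{Split bisections}

Suppose that $\tau_P$ is fixed point free.
The fibration descends to an elliptic fibration of $X/\tau_P$ over the $s$-line.
The involution exchanges $O$ and $P$, and $P\neq O$ because an automorphism of $\PP^1$ has fixed points.
The common image of $O$ and $P$ is therefore a rational bisection with preimage $O+P$.
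The converse rests on the following lemma.

\begin{Lemma}
\label{Lem:even}
Let $\tau$ be an involution of a jacobian elliptic K3 surface $X$ which preserves the fibration, acts non-trivially on the base, and satisfies $\tau^*\omega=-\omega$.
Then $X$ arises as in \ref{ss:bc}, and $\tau=\tau_P$ for $P=\tau(O)$.
\end{Lemma}

\begin{proof}
Choose a minimal equation \eqref{eq:WF} such that $\tau$ acts on the base by $t\mapsto-t$.
The automorphism $\imath=(\boxminus P)\circ\tau$ preserves $O$.
By the uniqueness of minimal equations, there is $\lambda\in\C^*$ with
\[
\imath(x,y,t)=(\lambda^2x,\lambda^3y,-t),\qquad\text{whence}\qquad \imath^*\omega=-\lambda^{-1}\omega .
\]
But $\imath^*\omega=\tau^*\omega=-\omega$, so $\lambda=1$.
Thus $A$ and $B$ are even, and we are in the situation of \eqref{eq:X} with forms $a,b$ of degrees $4,6$.
As \eqref{eq:X} is minimal, they define a rational elliptic surface with reduced fibres at $0,\infty$.
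Finally $\tau^2=1$ gives $\imath(P)=\boxminus P$.
\end{proof}

Now let $X/\tau$ be an Enriques surface with an elliptic fibration and a bisection which splits into sections on $X$.
Take one of them as $O$.
If $\tau$ acted trivially on the base of the induced fibration, it would act freely on each smooth fibre, hence by a translation.
It would then preserve $\omega$, contrary to \ref{ss:Enr}.
So Lemma \ref{Lem:even} applies, and Theorem \ref{Thm} (i) is proved. \qed

\subsection{Fixed points}

The next result is the key to the rest of the paper.
Its parity condition corresponds to the height computation in \cite[4.2.2]{HS}.
Its second condition takes the place of the discriminant groups.

\begin{Proposition}
\label{Prop:free}
Assume that the fixed fibres are smooth and that $\imath(P)=\boxminus P$.
Then $\tau_P$ is fixed point free if and only if $P\cdot O$ is even and there is no section $Q$ with $P=Q\boxminus\imath(Q)$.
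\end{Proposition}

\begin{proof}
For $P=O$ both statements are false, so let $P\neq O$.
Let $n\in\{0,1,2\}$ be the number of fixed fibres in which $P$ meets $O$.
By \ref{ss:bc}, these $n$ fibres form the fixed locus of $\tau_P$.

In the coordinates \eqref{eq:X}, we have $P=(x(t),y(t))$ with $x(t)$ even and $y(t)$ odd.
So the local equation $x/y$ of $O$ restricts to an odd function on $P$, and the same holds for the local equation $t^2x/y$ at $\infty$.
Hence intersections of $P$ and $O$ at $t=0,\infty$ have odd multiplicity, while the others come in pairs $\pm t$.
This gives
\[
n\equiv P\cdot O \pmod 2 .
\]
It remains to show that $n=2$ if and only if $P=Q\boxminus\imath(Q)$ for some $Q$.
One direction is clear, since $Q$ and $\imath(Q)$ agree on the fixed fibres.

Suppose that $n=2$.
Then $Z=X/\tau_P$ is smooth, and the double cover $\pi:X\to Z$ ramifies along two fibres.
A general fibre $G$ of $Z$ over the $s$-line also pulls back to two fibres.
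Therefore
\[
0=K_X=\pi^*K_Z+2F=\pi^*(K_Z+G),
\]
and $K_Z$ is numerically equivalent to $-G$.
In particular, all plurigenera of $Z$ vanish.
So does its irregularity, and $Z$ is rational by Castelnuovo's criterion.
Since $K_Z^2=0$, it is not minimal, so it contains a $(-1)$-curve $C$.
We find
\[
\pi^*C\cdot F=C\cdot G=-C\cdot K_Z=1 .
\]
Every component of $\pi^*C$ maps onto $C$, so none lies in a fibre.
Thus $Q=\pi^*C$ is a section.
By construction $Q=\tau_P(Q)=P\boxplus\imath(Q)$.
\end{proof}

\begin{Remark}
Together with the Torelli theorem, which we use nowhere else, the proposition also recovers the nine-dimensional families of \cite[3.7]{HS}.
Let $\NS(X)=U+E_8(-2)+\langle-4M\rangle$.
The fibration from \ref{ss:MWL} has irreducible fibres.
As $U+E_8(-2)$ is $2$-elementary, there is a Hodge isometry of $H^2(X,\Z)$ acting as $1$ on this lattice and as $-1$ on its complement.
It fixes the ample class $O+3F$, so it comes from an involution $\imath$.
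This involution preserves $O$ and is not the fibrewise inversion, so it acts non-trivially on the base.
By Lemma \ref{Lem:even} it is a deck transformation.
If $\psi(P)$ generates $\langle-4M\rangle$, then $\imath(P)=\boxminus P$ and $P\cdot O=2M-2$, while the sections $Q\boxminus\imath(Q)$ are the even multiples of $P$.
Hence $\tau_P$ is an Enriques involution.
\end{Remark}

\section{K3 surfaces with two fibres of type $II^*$}
\label{s:fam}

\subsection{The fibration}
\label{ss:II}

Let $X$ be a jacobian elliptic K3 surface with exactly two reducible fibres, both of type $II^*$.
Putting $W=\Triv(X)^\perp$, we have
\[
\NS(X)=U+2E_8(-1)+W,\qquad \psi:\MW(X)\stackrel{\sim}{\longrightarrow}W .
\]
Conversely, by \ref{ss:MWL} such a fibration exists whenever $\NS(X)$ has this shape and $W$ contains no $(-2)$-vectors.

Place the two fibres at $u=0,\infty$.
The vanishing orders in \ref{ss:WF} force $A=au^4$ and $B=u^5(cu^2+bu+c')$ with constants $a,b,c,c'$ and $cc'\neq0$.
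Rescale $u$ so that $c=c'$, and divide $x,y$ by $u^2,u^3$.
This gives Inose's well-known equation (cf.~\cite[4.2.2]{HS})
\begin{equation}
\label{eq:Inose}
X:\quad y^2=x^3+ax+b+c\,(u+1/u).
\end{equation}
Thus $X$ is the pull-back under $s=u+1/u$ of the rational elliptic surface $S:y^2=x^3+ax+b+cs$.
The fixed fibres, at $u=\pm1$, are irreducible and hence smooth.

\begin{Proposition}
\label{Prop:II}
Every section $P$ of $X$ satisfies $\imath(P)=\boxminus P$.
The involution $\tau_P$ is fixed point free if and only if $4\mid\psi(P)^2$ and $\psi(P)\notin 2W$.
\end{Proposition}

\begin{proof}
The surface $S$ has a fibre of type $II^*$ at $\infty$.
So $\Triv(S)$ is unimodular of rank $10=\rho(S)$, and $\MW(S)=0$.
For any section $Q$ of $X$, the invariant section $Q\boxplus\imath(Q)$ descends to $S$ and is therefore zero.
Hence $\imath(Q)=\boxminus Q$ and $Q\boxminus\imath(Q)=Q\boxplus Q$.
By \eqref{eq:psi}, $P\cdot O$ is even exactly if $4\mid\psi(P)^2$.
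Now apply Proposition \ref{Prop:free}.
\end{proof}

\subsection{Proof of Theorem \ref{Thm} (ii)}

Write $\NS(X)=L+\Z h$ with $L=U+2E_8(-1)$ and $h^2=-2M$.
If $M$ is even, Proposition \ref{Prop:II} applies with $W=\Z h$ and $\psi(P)=h$.

Let $M$ be odd, and suppose that $X$ has an Enriques involution.
The primitive sublattice $U(2)+E_8(-2)$ reduces to a ten-dimensional subspace $V\subset\NS(X)/2\NS(X)$ on which the intersection pairing vanishes.
The residue of $v^2$ modulo $4$ depends only on $v$ modulo $2\NS(X)$.
It is $0$ on $V$ and $2$ on $h$, so the class of $h$ is not in $V$.
Since $h$ pairs evenly with every class, projection along $h$ embeds $V$ as a totally isotropic subspace of $L/2L$.
But $L/2L$ is non-degenerate of dimension $18$, so such a subspace has dimension at most $9$.
This is a contradiction. \qed

\section{Brauer groups}
\label{s:Beau}

The Brauer group of an Enriques surface has order two.
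Its pull-back is governed by the following criterion, which led to the question of finding examples, in particular over $\Q$.

\begin{Theorem}[Beauville {\cite[Cor.~5.7]{Beau}}]
\label{Thm:Beau}
Let $\tau$ be an Enriques involution of $X$.
The map $\Br(X/\tau)\to\Br(X)$ is zero if and only if some $D\in\NS(X)$ satisfies $\tau^*D=-D$ and $D^2\equiv2\pmod 4$.
\end{Theorem}

\subsection{The infinite series}
\label{ss:series}

Let $X$ be as in Theorem \ref{Thm} (iii).
Such surfaces exist for all $M,N$ by the surjectivity of the period map \cite[Cor.~1.9]{Mo}, since the given lattice embeds primitively into $3U+2E_8(-1)$, summand by summand.

As $N>1$, we are in the situation of \ref{ss:II} with $W=\langle-4M\rangle+\langle-2N\rangle$.
Let $P,Q$ be sections such that $\psi(P)$ and $D=\psi(Q)$ generate the two summands.
By Proposition \ref{Prop:II}, $\tau_P$ is an Enriques involution.

We compute its action on $D$ as in \cite[Lemma 5.3]{HS}.
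By \eqref{eq:psi}, the following relations hold in $\NS(X)$:
\begin{gather*}
D=Q-O-NF,\qquad P=\psi(P)+O+2MF,\\
(P\boxminus Q)=\psi(P)-D+O+(2M+N)F .
\end{gather*}
Since $\tau_P$ maps $O$ to $P$ and $Q$ to $P\boxminus Q$, we obtain
\[
\tau_P^*D=(P\boxminus Q)-P-NF=-D .
\]
As $D^2=-2N\equiv2\pmod4$, Theorem \ref{Thm:Beau} gives the first claim of Theorem \ref{Thm} (iii).

\subsection{An explicit surface over $\Q$}

Let $X$ be the K3 surface over $\Q$ given by
\begin{equation}
\label{eq:ex}
3y^2=f(x)+u+1/u,\qquad f(x)=x^3-3x+12(x^2-4).
\end{equation}
With $s=u+1/u$, put
\[
P:\qquad x=\frac{s^2-4}{48}-s,\qquad y=\frac{(u-1/u)(s^2-72s+1148)}{576}.
\]
The surface and the section are those of \cite[5.3]{HS}, written in other coordinates.
The verification below is independent of that paper.

\begin{Proposition}
\label{Prop:ex}
The fibration of $X$ over the $u$-line is as in \ref{ss:II}, with $W=\langle-4\rangle+\langle-6\rangle$.
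Moreover $P$ is a section, and $\psi(P)$ generates the first summand.
\end{Proposition}

By \ref{ss:series}, it follows that $\tau_P$ is an Enriques involution and that $\Br(X/\tau_P)$ pulls back to zero.
Both $P$ and $\imath:u\mapsto1/u$ are defined over $\Q$, hence so are $\tau_P$ and the quotient.
Thus the proposition completes the proof of Theorem \ref{Thm}.
We prove it in three steps.

\subsubsection{The section $P$}

The polynomials
\begin{equation}
\label{eq:pm2}
f-2=(x-2)(x^2+14x+25),\qquad f+2=(x+2)(x^2+10x-23)
\end{equation}
have simple roots.
A singular point of \eqref{eq:ex} would have $u=\pm1$ and $f\pm2=f'=0$, so there is none.
Over $\C$, equation \eqref{eq:ex} takes the form \eqref{eq:Inose} after translating $x$ and scaling $y$.
Hence the only reducible fibres are those of type $II^*$ at $u=0,\infty$.

Put $\alpha=s-24$ and $\beta=s-48$.
The $x$-coordinate of $P$ satisfies
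\[
x+12=\frac{\alpha^2-4}{48},\qquad x^2-4=\frac{(s^2-4)(\beta^2-4)}{48^2},\qquad x+s=\frac{s^2-4}{48}.
\]
Since $f(x)+s=(x+12)(x^2-4)+(x+s)$ and $48^2=4(\alpha-\beta)^2$, we get
\[
f(x)+s=\frac{s^2-4}{48^3}\Big((\alpha^2-4)(\beta^2-4)+4(\alpha-\beta)^2\Big)
=\frac{(s^2-4)(\alpha\beta-4)^2}{48^3}=3y^2 .
\]
So $P$ is a section.
Its coordinates $u^2x$, $u^3y$ on the minimal model are polynomials in $u$ of degrees $4$ and $6$.
Thus $P\cdot O=0$ and $\psi(P)^2=-4$.

\subsubsection{A class of square $-6$}

We look for this class on the second elliptic fibration visible in \eqref{eq:ex}, the projection to the $x$-line (cf.~\cite{Sandwich}).
With $z=x+7$ and $\eta=uy$, it reads
\begin{equation}
\label{eq:alt}
3\eta^2=u(u^2+fu+1),\qquad f=2+(z^2-24)(z-9).
\end{equation}
Denote its zero section and fibre by $O',F'$.
The discriminant is a constant multiple of $f^2-4$, so by \eqref{eq:pm2} all fibres over finite $z$ are irreducible.
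At $z=\infty$ the coordinates $u/z^4$, $\eta/z^6$ give a minimal equation, which reduces to a cubic with a cusp at the origin.

Let $g=(z^4-24z^2+72)/72$; this is the Chebyshev polynomial $T_4(z/\sqrt{24})$.
We have
\[
g-1=\frac{z^2(z^2-24)}{72},\qquad g+1=\frac{(z^2-12)^2}{72},\qquad
2g-f=\frac{(z^2-24)(z-18)^2}{36}.
\]
Consequently
\[
g^2-1=r^2(2g-f)\qquad\text{for}\qquad r=\frac{z(z^2-12)}{12(z-18)} .
\]
For $u=-r^2$ this says that $u^2+fu+1=(u+g)^2$.
Hence \eqref{eq:alt} has the section
\[
R:\qquad u=-r^2,\qquad \eta=\frac{r(g-r^2)}{\sqrt{-3}} .
\]
The only finite pole of $-r^2$ is a double pole at $z=18$, where $R$ therefore meets $O'$ transversally.
At $z=\infty$ we have $u/z^4=-1/144$, so $R$ avoids both $O'$ and the cusp.
Thus $R\cdot O'=1$, and $R$ meets every fibre in the same component as $O'$.
By \eqref{eq:psi}, the class
\[
D=R-O'-3F'
\]
has square $-6$.

\subsubsection{The N\'eron-Severi lattice}

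Complex conjugation acts on the curves of $X$ and preserves intersection numbers.
It fixes $O',F'$ and maps $R$ to its inverse for the group law of \eqref{eq:alt}.
By the homomorphism property in \ref{ss:MWL}, it maps $D$ to $-D$.
On the other hand it fixes $O$ and $P$.
It also fixes each component of the two fibres of type $II^*$, whose dual graphs have no symmetries.
So $D$ is orthogonal to all these curves, and
\[
W\supset\Z\psi(P)+\Z D=\langle-4\rangle+\langle-6\rangle .
\]
The index is finite since $\rho(X)\leq20$.
If it were not $1$, then $W$ would have determinant $24/4=6$.
But an even lattice of rank two has determinant congruent to $0$ or $3$ modulo $4$.
This proves Proposition \ref{Prop:ex}. \qed

\end{document}
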